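# A short proof of the Halevi–Kaplan–Shelah clique theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halevi, Kaplan and Shelah proved that a graph of cardinality and chromatic number $\mu^+$ contains cliques of every finite size if its theory is simple, and a clique of size $\mu^+$ if its edge relation is stable. They proved the two statements by different methods. We derive both from the same two short lemmas. The stable case uses no results from stability theory or combinatorial set theory. The proof also works under weaker hypotheses in both cases.

## 1. Introduction

Throughout, $\mu$ is an infinite cardinal and $G=(V,E)$ is a graph with chromatic number $\chi(G)$. A *ladder* is a pair of sequences of vertices $(u_n)_{n<\omega}$ and $(v_n)_{n<\omega}$ such that
$$u_i\mathrel E v_j\iff i\le j .$$
The relation $E$ is *stable* if no elementary extension of $G$ contains a ladder.

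**Previous results.** The main theorem of Halevi, Kaplan and Shelah [1] says that if $|V|=\mu^+$ and $\chi(G)\ge\mu^+$, then:

1. if $\operatorname{Th}(G)$ is simple, $G$ contains cliques of every finite size;
2. if $E$ is stable, $G$ contains a clique of size $\mu^+$.

They prove (1) for all $|V|\le 2^\mu$, and they ask whether it extends to $\mathrm{NSOP}_1$ theories. Kikyo, Nakaura and Tsuboi [2] have since studied related questions for countable graphs. I know of no earlier proof of the theorem other than the one in [1].

We prove the following statement, which contains that theorem.

**Theorem.** *Suppose that $|V|\le 2^\mu$ and $\chi(G)>\mu$.*

1. *If $\operatorname{Th}(G)$ is simple, or more generally $\mathrm{NSOP}_1$, then $G$ contains cliques of every finite size.*
2. *If $G$ contains no ladder, and in particular if $E$ is stable, then $G$ contains a clique of size $\mu^+$.*

**What is new.** We keep the plan that [1] uses for part (1). One finds two adjacent vertices with the same type in a well-ordered expansion of $G$. One then shows, by induction along the order, that their hulls are independent over their intersection.

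The new observation is that the independence needed at each step of this induction is automatic. By elementarity alone, the relevant type is finitely satisfiable. The induction therefore works for any relation with four basic properties (Lemma 2). This simplifies both parts.

- For (1), the proof in [1] uses local character to choose bases for nonforking and names them by functions. It then builds an ultrapower using a family of equivalence relations, and transfers nonforking to that ultrapower. All of this is replaced by one application of compactness and one of elementarity.
- For (2), the proof in [1] is a separate argument. It uses uniform definability of types, a club lemma based on Fodor's lemma, the Engelking–Karłowicz theorem, and an induction on interleaved sequences of ordinals using Harrington's lemma. Here (2) follows from the same lemmas as (1), together with two short recursive constructions of ladders.

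The stronger statements need no extra work. Part (1) answers the $\mathrm{NSOP}_1$ question of [1, §3.1]. Part (2) raises the size bound from $\mu^+$ to $2^\mu$, and it excludes ladders only from $G$ itself. The bound $2^\mu$ in (2) is optimal: the Erdős–Hajnal shift graph on pairs from $(2^\mu)^+$ is triangle-free, has a stable edge relation, and has chromatic number greater than $\mu$ (see [1, §2.2]).

Sections 2 and 4 use only basic model theory. Section 3 also uses the standard properties of independence stated there, as [1] does for simple theories. No result of [1] is used in the proof.

## 2. An independent edge

Assume that $|V|\le2^\mu$ and $\chi(G)>\mu$. Expand $G$ by

- a well-ordering $<$ of $V$, and
- unary predicates $P_i$, for $i<\mu$, such that no two distinct vertices satisfy exactly the same $P_i$.

Such predicates exist because $|V|\le2^\mu$. We allow up to $\mu$ further symbols, which will be chosen in Section 4. Call the resulting language $L$.

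Let $\mathbb U$ be a sufficiently saturated and strongly homogeneous elementary extension of this $L$-structure. Types and definability refer to $L$ unless we say otherwise. Write $\langle X\rangle$ for the definable closure of $X$. Every nonempty definable subset of $\mathbb U$ has a least element, so $\langle X\rangle\prec\mathbb U$ by the Tarski–Vaught test.

**Lemma 1.** *There are adjacent vertices $a\in V$ and $b\in\mathbb U$ such that, for $A=\langle a\rangle$, $B=\langle b\rangle$ and $C=A\cap B$, we have $B\cong A$ and $\operatorname{tp}(a/C)=\operatorname{tp}(b/C)$.*

*Proof.* Suppose that every $a\in V$ satisfies a parameter-free formula $\varphi_a(x)$ that none of its neighbours satisfies. Then $a\mapsto\varphi_a$ is a proper colouring of $G$ with at most $\mu$ colours, which is impossible. So, by compactness, some $a\in V$ has a neighbour $b\in\mathbb U$ with $\operatorname{tp}(b)=\operatorname{tp}(a)$.

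Let $\sigma$ be an automorphism of $\mathbb U$ with $\sigma(b)=a$. Then $\sigma(B)=A\subseteq V$. For $c\in C$, both $c$ and $\sigma(c)$ lie in $V$ and satisfy the same $P_i$, so $\sigma(c)=c$. Hence $\operatorname{tp}(a/C)=\operatorname{tp}(b/C)$. ∎

Fix these $a,b,A,B,C$. Since $B\cong A\subseteq V$, both $A$ and $B$ are well-ordered by $<$, and hence so is $A\cup B$.

By a *base* we mean a definably closed subset of $A$ or of $B$. For example, $C$ is a base. Every base is an elementary substructure of $\mathbb U$ and embeds in $G$ as an induced subgraph.

**Lemma 2.** *Let $X\perp_M Y$ be a relation, defined for bases $M$ and sets $X,Y\subseteq A\cup B$, with the following properties.*

- (i) *$X\perp_MY$ if and only if $X_0\perp_MY_0$ for all finite $X_0\subseteq X$ and $Y_0\subseteq Y$.*
- (ii) *If $X\perp_MY$, then $Y\perp_MX$.*
- (iii) *If $M\subseteq N$ are bases, $X\perp_NY$ and $N\perp_MY$, then $X\perp_MY$.*
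- (iv) *If $\operatorname{tp}(X/M\cup Y)$ is finitely satisfiable in $M$, then $X\perp_MY$.*

*Then $A\perp_CB$. In particular, $a\perp_Cb$.*

*Proof.* For an initial segment $I$ of $A\cup B$, put
$$A_I=\langle C\cup(A\cap I)\rangle,\qquad B_I=\langle C\cup(B\cap I)\rangle .$$
Call $I$ *good* if $A_I\perp_CB_I$. The empty segment is good by (iv). The good segments form a chain, so by (i) their union $J$ is good. It suffices to show that $J=A\cup B$.

Suppose not, and let $\gamma$ be the least element of $(A\cup B)\setminus J$. By (ii) the roles of $A$ and $B$ are symmetric, so assume that $\gamma\in A$.

We claim that $\operatorname{tp}(B_J/A)$ is finitely satisfiable in $A_J$. A finite tuple from $B_J$ has the form $f(\bar d)$, where $f$ is a $C$-definable function and $\bar d$ is a tuple from $B\cap J$. Suppose that $f(\bar d)$ satisfies a formula $\varphi$ over $A$. Then $\bar d$ satisfies
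$$\varphi(f(\bar y))\ \wedge\ \bigwedge_k y_k<\gamma .$$
This is a formula over $A\prec\mathbb U$, so it has a solution $\bar e$ in $A$. The entries of $\bar e$ are below $\gamma$, so they lie in $A\cap J$. Thus $f(\bar e)$ is a tuple from $A_J$ satisfying $\varphi$, which proves the claim.

By (iv) and (ii), $A\perp_{A_J}B_J$. Since $J$ is good, (iii) gives $A\perp_CB_J$. Also $B_{J\cup\{\gamma\}}=B_J$, because if $\gamma\in B$ then $\gamma\in C$. So $J\cup\{\gamma\}$ is good by (i), contradicting the definition of $J$. ∎

## 3. Proof of part (1)

In this section, types are taken in the graph language, and $c\equiv_Z c'$ means $\operatorname{tp}(c/Z)=\operatorname{tp}(c'/Z)$. We use the following standard result.

**Fact.** *In a simple theory, nonforking independence $\perp$ is invariant under elementary maps and satisfies (i)–(iv) for all models $M\prec N$ and all sets $X,Y$. It also satisfies the independence theorem: if $M$ is a model and*
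$$c\equiv_Mc',\qquad c\perp_MX,\qquad c'\perp_MY,\qquad X\perp_MY,$$
*then there is $c''$ with $c''\equiv_{MX}c$, $\ c''\equiv_{MY}c'$ and $c''\perp_MXY$. The same statements hold for Kim-independence in an $\mathrm{NSOP}_1$ theory.*

For simple theories this is due to Kim [3] and Kim and Pillay [4]; see [7, Chapter 7]. For $\mathrm{NSOP}_1$ theories it is due to Kaplan and Ramsey. Symmetry and the independence theorem are in [5, Theorem 8.1], and (iii) is the transitivity theorem of [6] combined with symmetry. In both settings, invariance, (i) and (iv) follow directly from the definitions.

Take this relation $\perp$ in the reduct $(\mathbb U,E)$. Finite satisfiability in $L$ implies finite satisfiability in the graph language, so Lemma 2 applies. Together with Lemma 1 it gives
$$a\mathrel Eb,\qquad a\equiv_Cb,\qquad a\perp_Cb .$$

We construct pairwise adjacent realizations $a_0,a_1,\dots$ of $\operatorname{tp}(a/C)$ such that $a_n\perp_Ca_0\dots a_{n-1}$ for $n\ge1$. Start with $a_0=a$ and $a_1=b$.

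Given $a_0,\dots,a_n$, choose $b'$ with $a_nb'\equiv_Cab$. Then $b'\mathrel Ea_n$, $\ b'\equiv_Ca_n$ and $b'\perp_Ca_n$. Apply the independence theorem over $C$ with
$$c=a_n,\qquad c'=b',\qquad X=\{a_0,\dots,a_{n-1}\},\qquad Y=\{a_n\},$$
and put $a_{n+1}=c''$. This vertex realizes $\operatorname{tp}(a/C)$ and is independent from $a_0\dots a_n$ over $C$. It is adjacent to $a_0,\dots,a_{n-1}$ because $a_n$ is, and to $a_n$ because $b'$ is.

So $\mathbb U$ contains an infinite clique. By elementarity, $G$ contains cliques of every finite size. ∎

## 4. Proof of part (2)

Suppose, for a contradiction, that $G$ contains neither a ladder nor a clique of size $\mu^+$.

For each nonempty finite tuple $\bar s$ listing a clique of $G$, fix a maximal clique $K(\bar s)$ of $G$ containing it. Since $|K(\bar s)|\le\mu$, there are functions $k_{n,i}\colon V^n\to V$, for $1\le n<\omega$ and $i<\mu$, such that
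$$K(\bar s)=\{k_{n,i}(\bar s):i<\mu\}$$
for every such tuple of length $n$. Include these $\mu$ functions in $L$, and take $a,b,A,B,C$ as in Section 2. Then $K(\bar s)\subseteq C$ whenever $\bar s$ lies in $C$.

For a base $M$ and $x,y\in\mathbb U$, write $x\to_My$ if

> for every $M$-definable set $D$ containing $x$, the vertex $y$ has a neighbour in $D\cap M$.

The next lemma is a form of the classical symmetry argument for stable formulas.

**Lemma 3.** *If $x\to_My$, then $y\to_Mx$.*

*Proof.* Otherwise there is an $M$-definable set $D\ni y$ such that $x$ has no neighbour in $D\cap M$. We recursively choose neighbours $u_n\in M$ of $y$ and vertices $v_n\in D\cap M$.

At stage $n$, the vertex $x$ is adjacent to none of $v_0,\dots,v_{n-1}$. Since $x\to_My$, some neighbour $u_n\in M$ of $y$ is also adjacent to none of them. Now $y$ lies in $D$ and is adjacent to all of $u_0,\dots,u_n$. Since $M\prec\mathbb U$, some $v_n\in D\cap M$ is also adjacent to all of them.

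The two sequences form a ladder in $M$. This is impossible, because $M$ embeds in $G$ as an induced subgraph. ∎

Define $X\perp_MY$ to mean that $x\to_My$ for all adjacent $x\in X$ and $y\in Y$. We check the hypotheses of Lemma 2. Property (i) is immediate, and (ii) is Lemma 3. For the other two, let $x\in X$ and $y\in Y$ be adjacent, and let $D\ni x$ be $M$-definable.

- For (iii), $X\perp_NY$ gives a neighbour $x'$ of $y$ in $D\cap N$. Then $N\perp_MY$, applied to $x'$, gives a neighbour of $y$ in $D\cap M$.
- For (iv), the formula $z\in D\wedge z\mathrel Ey$ is satisfied by $x$, and hence by an element of $M$.

Lemma 2 now gives $a\to_Cb$. By Lemma 1, $a$ and $b$ have the same neighbours in $C$, so
$$a\to_Ca. \tag{$*$}$$

We finish by building a ladder in $C$. We recursively choose pairwise adjacent neighbours $u_n\in C$ of $a$, and vertices $v_n\in C$ not adjacent to $a$.

At stage $n$, consider the set of vertices adjacent to all of $u_0,\dots,u_{n-1}$ and to none of $v_0,\dots,v_{n-1}$. It is $C$-definable and contains $a$. By $(*)$, it contains a neighbour $u_n\in C$ of $a$.

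The clique $K=K(u_0,\dots,u_n)\subseteq C$ is maximal in $G$, and $a\in V$. So some $v_n\in K$ is not adjacent to $a$. This $v_n$ differs from $u_0,\dots,u_n$, since those are adjacent to $a$. As $K$ is a clique, $v_n$ is adjacent to all of $u_0,\dots,u_n$.

Thus $u_i\mathrel Ev_j$ if and only if $i\le j$. This is a ladder in $C\subseteq V$, a contradiction. ∎
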